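\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Res}{\operatorname*{Res}}
\begin{document}

\begin{center}
{\bf EXACT CRITERION FOR INFORMATION LOSS OF A CHIRAL FERMION IN A DILATON BACKGROUND}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}
\noindent PACS No. 11.10.Kk, 11.15.-q, 04.70.Dy\\
Keywords: Information loss, Chiral fermion, Anomaly, Dilaton black hole

\vspace{1cm}
\begin{center} {\bf Abstract} \end{center}

The s-wave scattering of a chiral fermion by a dilatonic black hole is studied for a three-parameter family of regularizations, which contains the Jackiw--Rajaraman and the Faddeevian ones. For an arbitrary dilaton profile whose coupling diverges in the throat, the information in the fermion is returned if and only if one invariant $D$ of the counterterm equals $1$. Otherwise a soft fermion loses the fraction $(D-1)^2/(D+1)^2$ of its energy, whatever the profile. For the linear dilaton the amplitudes are found in closed form, for any number of fermions. The Faddeevian family, previously held to preserve information throughout, does so at one point only. Elsewhere its reflection probability falls exponentially with frequency. The Jackiw--Rajaraman regularization returns all the information in the fermion at $a=2$.
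\newpage

Hawking's argument that a black hole destroys the information carried into it \cite{HAW} can be tested exactly in only a few models. One of them is the s-wave scattering of a charged fermion by an extremal magnetic black hole of dilaton gravity \cite{GHS}. At low energy the throat of this black hole is a flat line along which the gauge coupling grows without bound. Alford and Strominger \cite{AS} showed that a Dirac fermion is totally reflected there, and Peet, Susskind and Thorlacius \cite{PST} constructed the S-matrix. Ghosh and Mitra \cite{GM} then pointed out that the outcome depends on how the currents are regularized.

For a chiral fermion no regularization is gauge invariant, and two families have been used. With that of Jackiw and Rajaraman \cite{JR}, in Harada's chiral boson form \cite{KH}, a massless mode runs down the throat. This has been read as loss of information (see \cite{AR1,AR2}). Rahaman \cite{AR1} used instead a family with a Faddeevian anomaly \cite{FAD}, which extends Mitra's regularization \cite{PM} by a parameter $\alpha$. He concluded that the fermion is totally reflected for all $\alpha<0$. A later treatment \cite{AR2} takes Mitra's value $\alpha=-1$ and credits the result to the Faddeevian anomaly combined with the chiral constraint. These papers consider the linear dilaton and argue from the spectrum, without computing amplitudes.

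In this letter we find a necessary and sufficient condition for the preservation of information, with the counterterm and the dilaton profile both left free. We then solve the linear dilaton problem exactly. The result of \cite{AR1,AR2} at $\alpha=-1$ turns out to be one point of a two-parameter surface of information preserving theories. For $\alpha\ne-1$ the conclusion of \cite{AR1} has to be reversed.

We consider Weyl fermions $\psi_k$ of charges $q_k\neq0$ on a line, with the exterior at $x\to+\infty$ and the throat at $x\to-\infty$. Let $\sigma_k=-1$ for an ingoing fermion and $\sigma_k=+1$ for an outgoing one. Fermion $1$ is ingoing. With gravitational back reaction neglected, as in the works above, the action is
\begin{equation}
S=\int d^2x\Big[\sum_k i\psi_k^\dagger(\nabla_0+\sigma_k\nabla_1)\psi_k+\frac{F^2}{2g^2}\Big],
\end{equation}
where $\nabla_\mu=\partial_\mu-2i\sqrt\pi\,eq_kA_\mu$, $F=\dot A_1-A_0'$ and $g^2(x)=\ee^{2\Phi(x)}$. We assume only that $g^2$ is positive and locally integrable, and that $\int_0^\infty xg^2dx<\infty$. The linear dilaton is $\Phi=-x$.

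Bosonization replaces each fermion by a chiral boson \cite{FJ} and leaves a term quadratic in $A_\mu$ undetermined. We keep the most general such term with constant coefficients and no derivatives:
\begin{align}
{\cal L}={}&\sum_k\big[-\sigma_k\dot\phi_k\phi_k'-\phi_k'^2+2eq_k(A_0+\sigma_kA_1)\phi_k'\big]+\frac{F^2}{2g^2}\nonumber\\
&+\frac{e^2}{2}\Big[\lambda A_0^2+2(\beta+\kappa)A_0A_1-\Big(\gamma+2\sum_kq_k^2\Big)A_1^2\Big].\label{LAG}
\end{align}
Here $\kappa=-\sum_k\sigma_kq_k^2$ is the anomaly coefficient. The invariant that will matter is
\begin{equation}
D=\sqrt{\beta^2+\lambda\gamma}.
\end{equation}
By the \emph{chiral model} we mean the case of a single ingoing fermion with $q_1=1$, so that $\kappa=1$. The two families mentioned above are
\begin{equation}
\begin{array}{lll}
\mbox{Faddeevian:}&(\lambda,\beta,\gamma)=(0,\alpha,-2\alpha),&D=-\alpha,\\
\mbox{Jackiw--Rajaraman:}&(\lambda,\beta,\gamma)=(a-1,0,a-1),&D=a-1.
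\end{array}\label{FAM}
\end{equation}

In terms of $E=F/g^2$ and $J_k=\phi_k'-\sigma_keq_kA_1$, the equations of motion are
\begin{align}
\dot J_k+\sigma_kJ_k'&=-\sigma_keq_kF,\label{EJ}\\
E'&=-2e\sum_kq_kJ_k-e^2[\lambda A_0+(\beta-\kappa)A_1],\label{GAUSS}\\
\dot E&=2e\sum_k\sigma_kq_kJ_k+e^2[(\beta+\kappa)A_0-\gamma A_1].\label{AMP}
\end{align}
With the Gauss law (\ref{GAUSS}) the canonical Hamiltonian density becomes, up to a total derivative,
\begin{equation}
{\cal H}=\tfrac12g^2E^2+\sum_kJ_k^2+\tfrac12e^2(\lambda A_0^2+\gamma A_1^2).\label{HAM}
\end{equation}
Positivity requires $\lambda,\gamma\ge0$. We leave out the degenerate edges $\gamma=0$ and $D=0$, and assume from now on that
\begin{equation}
\lambda\ge0,\qquad\gamma>0,\qquad D>0.\label{RANGE}
\end{equation}
This includes all $\alpha<0$ and all $a>1$.

The anomaly gives the gauge field two modes of its own. Equating the mixed derivatives of $E$ and using (\ref{EJ}), we get
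\begin{equation}
\lambda\dot A_0+\beta(\dot A_1+A_0')-\gamma A_1'=-\kappa F.\label{COMP}
\end{equation}
This is diagonalized by two new channels, labelled $+$ and $-$, with $\sigma_\pm=\pm1$ and
\begin{equation}
u_\pm=\frac{e}{2\sqrt D}\big[(\beta\pm D)A_0-\gamma A_1\big],\quad
w_\pm=\frac{\pm D-\beta}{\gamma},\quad
q_\pm=\frac{D\pm\kappa}{2\sqrt D}.\label{WZ}
\end{equation}
In the language of \cite{FS}, $u_\pm$ are the chiral currents of the Wess--Zumino field. For the fermions we put $u_k=\sigma_kJ_k$ and $w_k=\sigma_k$. From here on $k$ runs over the fermions and over $\pm$. Note that
\[
w_\pm[(\beta\pm D)A_0-\gamma A_1]=\lambda A_0+(\beta\mp D)A_1 .
\]
With this identity, equations (\ref{EJ})--(\ref{AMP}), (\ref{COMP}) and the definition of $F$ are equivalent to
\begin{equation}
w_k\dot u_k+u_k'=-\sigma_keq_kg^2E,\quad
\dot E=2e\sum_kq_ku_k,\quad
E'=-2e\sum_kq_kw_ku_k.\label{NF}
\end{equation}
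Channel $k$ thus has velocity $1/w_k$, with $w_k=\sigma_k|w_k|$, and charge $q_k$. Since $q_+^2-q_-^2=\kappa$, the enlarged system has no gauge anomaly:
\begin{equation}
\sum_k\sigma_kq_k^2=0.\label{ANOM}
\end{equation}
The density (\ref{HAM}) equals $\frac12g^2E^2+\sum|w_k|u_k^2$, and by (\ref{NF}) the energy flux is $\sum\sigma_ku_k^2$.

For $\lambda=0$ exactly one of $w_\pm$ vanishes, since $w_+-w_-=2D/\gamma$. That channel has infinite speed, and its equation is a constraint which needs a boundary condition. We treat it like the other channels, as the limit $\lambda\downarrow0$ requires. In the Faddeevian family this means that no wave of $u_-\propto A_0+A_1$ is fed in from $x=+\infty$.

We now set up the scattering problem. For time dependence $\ee^{-i\omega t}$, $\omega\ne0$, the second equation of (\ref{NF}) determines $E$. The first becomes
\begin{equation}
u_k'=i\omega w_ku_k-\frac{iV}{\omega}\sigma_kq_kf,\qquad f=\sum_lq_lu_l,\qquad V=2e^2g^2,\label{ODE}
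\end{equation}
and the third then follows from (\ref{ANOM}). The flux ${\cal F}=\sum\sigma_k|u_k|^2$ obeys
\begin{equation}
{\cal F}'=-2\,{\rm Im}\,\omega\,\Big[\sum_k|w_k||u_k|^2+\frac{V|f|^2}{|\omega|^2}\Big].\label{FLUX}
\end{equation}
Let $L$ and $R$ be the sets of ingoing and outgoing channels, and $u_L,u_R,q_L,q_R$ the corresponding column vectors. By (\ref{ANOM}), $|q_L|=|q_R|$. For ${\rm Im}\,\omega>0$ we call a solution \emph{retarded} if ${\cal F}\le0$ everywhere, so that no energy comes up from the throat.

The retarded solutions are found by Weyl's limiting argument. On $x\ge-\ell$, the solutions with $u_R(-\ell)=0$ have ${\cal F}\le0$ by (\ref{FLUX}). They therefore satisfy $u_R=m_\ell u_L$ for a matrix $m_\ell(x,\omega)$ that is holomorphic in $\omega$ and has $\|m_\ell\|\le1$. By Montel's theorem a subsequence of $m_\ell(0,\omega)$ converges as $\ell\to\infty$. The limit gives a space of retarded solutions
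\begin{equation}
u_R=m(x,\omega)u_L,\qquad\|m\|\le1,
\end{equation}
with $m$ holomorphic in the upper half plane.

There are no other retarded solutions. Indeed, (\ref{FLUX}) gives $\int_{-\infty}^0|w_k||u_k|^2dx<\infty$ for any retarded solution. At most one $w_k$ vanishes and $|u_R|\le|u_L|$, so $u_R$ is square integrable on $x<0$. The difference $v$ of two retarded solutions with the same $u_L(0)$ satisfies
\[
|v_R(x)|^2\ge{\cal F}_v(x)\ge{\cal F}_v(0)=|v_R(0)|^2\qquad(x<0).
\]
Hence $v_R(0)=0$, and $v=0$.

Let $W_L$ and $W_R$ be the diagonal matrices of the $|w_k|$. From (\ref{ODE}),
\begin{equation}
m'=i\omega(W_Rm+mW_L)-\frac{iV}{\omega}(q_R+mq_L)(q_R^{\sf T}m+q_L^{\sf T}).\label{RIC}
\end{equation}
By Fatou's theorem \cite{DUR}, $m(x,\omega+i0)$ exists for almost every real $\omega$. For these $\omega$ the reflection matrix $r(\omega)$ is the limit of $\ee^{-i\omega W_Rx}m\,\ee^{-i\omega W_Lx}$ as $x\to+\infty$. Equation (\ref{RIC}) shows that the limit exists and that
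\begin{equation}
\big\|r-\ee^{-i\omega W_RX}m(X)\ee^{-i\omega W_LX}\big\|\le\frac{4|q_R|^2}{|\omega|}\int_X^\infty V\,dx.\label{TAIL}
\end{equation}
For a wave incident in channel $1$, the probabilities of return and of loss are
\begin{equation}
P(\omega)=\sum_{k\in R}|r_{k1}|^2,\qquad T(\omega)=1-P(\omega).
\end{equation}

These numbers control the quantum theory, because the equations are linear. In the exterior each channel is a free chiral boson carrying energy flux $u_k^2$. All channels therefore have the same expansion in canonical oscillators,
\[
u_k=\int_0^\infty d\omega\,\sqrt{\omega/4\pi}\;\hat b_k(\omega)\,\ee^{-i\omega(t-w_kx)}+{\rm h.c.}
\]
The background is static, so positive and negative frequencies do not mix, and $[\hat b_k(\omega),\hat b_j^\dagger(\omega')]=r_{kj}\delta(\omega-\omega')$ for $k\in R$, $j\in L$. We say that information is \emph{preserved} if the state of fermion $1$, with all other incident modes unexcited, can be recovered from the outgoing fields in the exterior.

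The annihilation operator $\hat B=\hat b_1-\sum_{k\in R}\bar r_{k1}\hat b_k$ has
\[
[\hat B(\omega),\hat B^\dagger(\omega')]=T(\omega)\,\delta(\omega-\omega').
\]
If $T=0$ almost everywhere, $\hat B$ vanishes, and the incoming current is an explicit linear function of the outgoing ones. Conversely, take two coherent states of $\hat b_1$ with amplitudes $z$ and $z'$. These are particle--hole excitations of the Fermi sea, with fidelity $\exp(-\int|z-z'|^2d\omega)$. They leave in the exterior coherent states with fidelity $\exp(-\int P|z-z'|^2d\omega)$. If $T>0$ on a set of positive measure, the second number is larger for suitable $z,z'$. No quantum operation lowers fidelity \cite{NC}, so recovery is then impossible. Thus \emph{information is preserved if and only if $T=0$ almost everywhere}.

The same function describes a single incident fermion of energy ${\cal E}$. The operator $\omega^{1/2}\hat b_1(\omega)$ is the density mode that lowers the energy of a fermion by $\omega$, and this is Pauli blocked for $\omega>{\cal E}$. The state therefore holds $d\omega/\omega$ quanta for $\omega<{\cal E}$ and none above. The mean energy returned is
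\begin{equation}
{\cal E}_{\rm out}=\int_0^{\cal E}P(\omega)\,d\omega.\label{EOUT}
\end{equation}

We turn to the chiral model with an arbitrary profile. Here $L=\{1,-\}$ and $R=\{+\}$, so that $m$ and $r=(r_1,r_-)$ are row vectors. Define
\[
m_0=-\frac{(1,q_-)}{q_+},\qquad \epsilon=1-m\,m_0^{\sf T},\qquad K={\rm diag}(w_++1,\;w_+-w_-),
\]
and let $c=\|K\|$. The vector $m_0$ has unit length, so $|m-m_0|^2\le2\,{\rm Re}\,\epsilon$. Equation (\ref{RIC}) gives
\[
\epsilon'=-i\omega\,mKm_0^{\sf T}-\frac{iq_+^2V}{\omega}\,\epsilon^2 .
\]
At $\omega=iy$ the system is real. Then $0\le\epsilon\le2$ and
\begin{equation}
\epsilon'\le cy-\frac{q_+^2V}{y}\,\epsilon^2.\label{INEQ}
\end{equation}
Integration over $[-1,0]$ gives $q_+^2\int_{-1}^0V\epsilon^2dx\le y(2+cy)$. For $y\le1$, therefore, $\epsilon\le C\sqrt y$ at some point of this interval, with $C$ independent of $y$. Using (\ref{INEQ}) once more, we have $\epsilon(X,iy)\le C\sqrt y+cy(X+1)$ for all $X\ge0$.

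The bounded holomorphic function $\epsilon(X,\cdot)$ is the Poisson integral of its boundary values \cite{DUR}. Its real part is nonnegative, and the Poisson kernel at $iy$ is at least $1/(2\pi y)$ on $[0,y]$. Hence
\begin{equation}
\frac1y\int_0^y|m(X,\omega)-m_0|^2d\omega\le4\pi\big[C\sqrt y+cy(X+1)\big].\label{POIS}
\end{equation}
Now fix $0<\eta<1$ and take $X=\eta/y$. For $\eta y\le\omega\le y$, equation (\ref{TAIL}) gives
\[
|r(\omega)-m(X,\omega)|\le c\eta+\frac{4q_+^2}{\eta^2}\int_X^\infty xV\,dx ,
\]
and the last integral tends to zero with $y$. On $[0,\eta y]$ we use $|r-m_0|\le2$. Together with (\ref{POIS}) this yields
\[
\limsup_{y\to0}\frac1y\int_0^y|r-m_0|^2d\omega\le4\eta+8\pi c\eta+2c^2\eta^2 .
\]
Since $\eta$ is arbitrary, the limit is zero. Now $1-q_+^{-2}=q_-^2/q_+^2$, and we obtain, \emph{for every profile},
\begin{equation}
\lim_{{\cal E}\to0}\Big(1-\frac{{\cal E}_{\rm out}}{\cal E}\Big)
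=\lim_{{\cal E}\to0}\frac1{\cal E}\int_0^{\cal E}T\,d\omega=\Big(\frac{D-1}{D+1}\Big)^2.\label{SOFT}
\end{equation}
So no dilaton background can preserve information when $D\ne1$.

If $V$ decays exponentially in the exterior, the loss for $D\neq1$ occurs at almost every frequency. To see this, note that (\ref{TAIL}) extends to a strip above the real axis, with an extra factor $\ee^{cx\,{\rm Im}\,\omega}$ under the integral. Then $r_-$ is holomorphic in the strip and bounded away from $\omega=0$. It is not identically zero, since $r\to m_0$ in the mean and $q_-\ne0$. By the Riesz uniqueness theorem \cite{DUR} it is nonzero almost everywhere. Finally, $T\ge|r_-|^2$ because $\|r\|\le1$.

It remains to consider $D=1$. Then $q_+=1$ and $q_-=0$, so the channel $u_-$ decouples. Put $p=(1+w_+)/2$ and $\chi=\ee^{-i\omega(w_+-1)x/2}(u_++u_1)$. Equation (\ref{ODE}) gives $\chi'=i\omega p\,\ee^{-i\omega(w_+-1)x/2}(u_+-u_1)$ and
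\begin{equation}
-\chi''+2pV\chi=p^2\omega^2\chi.\label{SCH}
\end{equation}
The flux is a positive multiple of ${\rm Re}(\bar\chi\chi'/i\omega)$. For ${\rm Im}\,\omega>0$, the solution that is square integrable at $-\infty$ satisfies
\[
\bar\chi\chi'=\int_{-\infty}^x\big[|\chi'|^2+(2pV-p^2\omega^2)|\chi|^2\big]dx .
\]
Its flux is therefore negative, and it is the retarded solution. For real $\omega$ the flux is constant. It vanishes exactly when the Weyl function $\chi'(0)/\chi(0)$ has a real boundary value. This happens almost everywhere if and only if the half-line operator has no absolutely continuous spectrum, and its spectrum is discrete if $V\to\infty$ \cite{TES}. We have thus proved the following.

\medskip
\noindent\emph{In the range (\ref{RANGE}), the chiral model preserves information if and only if
\begin{equation}
\beta^2+\lambda\gamma=1\label{CRIT}
\end{equation}
and the operator $-d^2/dx^2+2pV$ on $x<0$ has no absolutely continuous spectrum. If $g\to\infty$ in the throat, (\ref{CRIT}) alone is necessary and sufficient.}
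\medskip

We next solve (\ref{ODE}) for the linear dilaton, $V=2e^2\ee^{-2x}$, with any fermion content. The solution is a Mellin--Barnes integral, that is, a Meijer function. Such functions have been used in the same way for nonadiabatic transitions between atomic levels \cite{ON,LS}.

Channels with equal $w_k$ can be rotated so that only one combination is charged. Neutral channels are free, and we set them aside. We may then suppose that the $w_k$ are distinct and that all $q_k\ne0$. Let $N$ be the number of channels. By (\ref{ANOM}),
\begin{equation}
\Pi(\xi)\equiv\sum_k\frac{\sigma_kq_k^2}{\xi-w_k}=\Lambda\,\frac{\prod_{n=1}^{N-2}(\xi-\xi_n)}{\prod_k(\xi-w_k)},\qquad\Lambda=\sum_k|w_k|q_k^2.\label{PI}
\end{equation}
There is a zero between any two neighbouring poles whose residues have the same sign. This accounts for all the zeros. A set $L'$ of $|L|-1$ negative zeros interlaces the ingoing $w_k$, and a set $R'$ of $|R|-1$ positive zeros interlaces the outgoing ones.

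Fix an incident channel $j\in L$ and a frequency $\omega>0$. With $s_k=-i\omega w_k/2$ and $t_n=-i\omega\xi_n/2$, define
\begin{equation}
h(s)=\Big(\frac{e^2\Lambda}{2}\Big)^{s}\,
\frac{\prod_{k\in R\cup\{j\}}\Gamma(1+s_k-s)\prod_{n\in L'}\Gamma(s-t_n)}
{\prod_{k\in L\setminus\{j\}}\Gamma(s-s_k)\prod_{n\in R'}\Gamma(1+t_n-s)}.\label{HS}
\end{equation}
The recurrence of the Gamma function gives
\[
\frac{h(s+1)}{h(s)}=\frac{e^2\Lambda}{2}\,\frac{\prod_n(s-t_n)}{\prod_k(s-s_k)},
\]
and so, by (\ref{PI}),
\begin{equation}
\sum_k\frac{\sigma_kq_k^2}{s-s_k}\,h(s)=-\frac{i\omega}{e^2}\,h(s+1).\label{REC}
\end{equation}
Let ${\cal C}$ run upward in the strip $|{\rm Re}\,s|<\frac12$. It passes to the right of the $t_n$ with $n\in L'$, and to the left of the $s_k$ with $k\in R\cup\{j\}$. Put
\begin{equation}
u_k(x)=\frac{\sigma_kq_k}{2\pi i}\int_{\cal C}\frac{h(s)\,\ee^{-2sx}}{s-s_k}\,ds,\qquad
H(x)=\frac1{2\pi i}\int_{\cal C}h(s)\,\ee^{-2sx}ds.\label{MB}
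\end{equation}
The numerator of (\ref{HS}) has two more Gamma functions than the denominator. Hence $h$ decays as $\ee^{-\pi|{\rm Im}\,s|}$ times a power, and the integrals converge. Differentiation gives $u_k'-i\omega w_ku_k=-2\sigma_kq_kH$. No pole of $h$ lies between ${\cal C}$ and ${\cal C}+1$, so (\ref{REC}) gives $f=-i\omega e^{-2}\ee^{2x}H$. This says that $iVf/\omega=2H$, and (\ref{MB}) solves (\ref{ODE}).

Moving the contour to ${\rm Re}\,s=\pm\frac12$, we find
\begin{align}
u_k&=-\sigma_kq_kh(s_k)\,\ee^{i\omega w_kx}+O(\ee^{-x}),&&x\to+\infty,\label{OUT}\\
u_k&=\sum_{n\in L'}\frac{\sigma_kq_k}{t_n-s_k}\Big(\Res_{s=t_n}h\Big)\ee^{i\omega\xi_nx}+O(\ee^{x}),&&x\to-\infty.\label{IN}
\end{align}
Since $h(s_k)=0$ for $k\in L\setminus\{j\}$, only channel $j$ is incident. All these formulas continue to small ${\rm Im}\,\omega>0$. There (\ref{IN}) decays at $-\infty$, because $\xi_n<0$, and by (\ref{FLUX}) the solution is retarded. The reflection matrix is therefore
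\begin{equation}
r_{kj}=-\frac{q_kh(s_k)}{q_jh(s_j)},\qquad k\in R,\label{RM}
\end{equation}
and (\ref{IN}) gives the transmission amplitudes. Each zero in $L'$ is a gapless mode of the strongly coupled region, with velocity $1/\xi_n$.

Mode $n$ of (\ref{IN}) carries the flux $-4\omega^{-2}\Pi'(\xi_n)|\Res h|^2$, which is negative. The cross terms between modes $n$ and $n'$ are proportional to $\Pi(\xi_n)-\Pi(\xi_{n'})$ and vanish. To evaluate the fluxes we use
\[
|\Gamma(1+iy)|^2=\frac{\pi y}{\sinh\pi y},\qquad|\Gamma(iy)|^2=\frac{\pi}{y\sinh\pi y}.
\]
The algebraic factors cancel against
\[
q_k^2=\Lambda\,\frac{\prod_n|w_k-\xi_n|}{\prod_{l\ne k}|w_k-w_l|},\qquad
|\Pi'(\xi_n)|=\Lambda\,\frac{\prod_{n'\ne n}|\xi_n-\xi_{n'}|}{\prod_l|\xi_n-w_l|}.
\]
With the notation $\sh(\xi)=\sinh(\pi\omega\xi/2)$, the hyperbolic factors assemble into residues of
\begin{equation}
\Psi(\xi)=\frac{\prod_{k\in L\setminus\{j\}}\sh(\xi-w_k)\prod_{n\in R'}\sh(\xi-\xi_n)}
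{\prod_{k\in R\cup\{j\}}\sh(\xi-w_k)\prod_{n\in L'}\sh(\xi-\xi_n)}.
\end{equation}
Each wave, whether incident, reflected or transmitted, has a flux of magnitude $(\pi\omega/2)^2\Lambda|\Res\Psi|$, taken at its own pole. Thus \emph{the probability of going from channel $j$ to the reflected or transmitted wave with pole $\zeta$ is}
\begin{equation}
P_{j\to\zeta}=\Big|\Res_{\xi=\zeta}\Psi\Big/\Res_{\xi=w_j}\Psi\Big|.\label{PROB}
\end{equation}

None of these probabilities vanishes. There is therefore loss at every frequency as soon as $L'$ is not empty. There is also loss if $u_1$ overlaps a neutral combination, which happens when another charged ingoing channel has the same velocity. If $u_1$ is the only charged ingoing channel, (\ref{IN}) has no flux and reflection is total. So \emph{for the linear dilaton and any fermion content, information is preserved if and only if there is just one ingoing fermion and $D=\kappa$.}

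For the chiral model with $D=1$, equation (\ref{RM}) is the phase
\begin{equation}
r_1=-(e^2p)^{-ip\omega}\,\frac{\Gamma(1+ip\omega)}{\Gamma(1-ip\omega)}.
\end{equation}
For $D\ne1$ and $w_-\ne-1$ there is one throat mode, lying between $-1$ and $w_-$:
\begin{equation}
\xi_0=\frac{(1+w_+)w_--q_-^2(w_+-w_-)}{1+w_++q_-^2(w_+-w_-)}.
\end{equation}
Equation (\ref{PROB}) then reads
\begin{equation}
P=\frac{\sh(w_+-w_-)\,\sh(1+\xi_0)}{\sh(w_+-\xi_0)\,\sh(1+w_-)},\qquad
T=\frac{\sh(1+w_+)\,\sh(w_--\xi_0)}{\sh(w_+-\xi_0)\,\sh(1+w_-)}.\label{PT}
\end{equation}
These add up to $1$, and they agree with (\ref{SOFT}) as $\omega\to0$. At high frequency the outcome depends on the speed of $u_-$. If it is faster than light, $P\simeq\ee^{-\pi\omega|\xi_0-w_-|}$ and the fermion is swallowed. If it is slower, $T\simeq\ee^{-\pi\omega|1+\xi_0|}$ and the fermion is returned.

We can now reexamine the models in the literature. The Faddeevian family has $w_+=1$, $w_-=0$ and $q_-^2=-(1+\alpha)^2/4\alpha$. Hence $\xi_0=-\delta$, and
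\begin{equation}
P(\omega)=\frac{\sinh\frac\pi2(1-\delta)\omega}{\sinh\frac\pi2(1+\delta)\omega},\qquad
\delta=\frac{(1+\alpha)^2}{(1+\alpha)^2-8\alpha}.\label{FADP}
\end{equation}
Reflection is total only at $\alpha=-1$. For any other $\alpha<0$, equation (\ref{EOUT}) gives
\begin{equation}
{\cal E}_{\rm out}<\frac1{1+\delta}\tan\frac{\pi(1-\delta)}{2(1+\delta)},
\end{equation}
however energetic the incident fermion is. As an independent check, one may integrate the equation for $u_-$ to first order in $q_-$, taking $f$ to be the unperturbed solution, a multiple of $K_{i\omega}(2e\,\ee^{-x})$. This gives $T=\frac12q_-^2\pi\omega\coth\frac12\pi\omega$, which is the leading term of (\ref{FADP}).

The disagreement with \cite{AR1} comes from a single term. For this family (\ref{GAUSS}) and (\ref{AMP}) give
\begin{equation}
\dot E-E'=2(\alpha-1)e^2A_1+(1+\alpha)e^2(A_0+A_1).
\end{equation}
The Klein--Gordon equation of \cite{AR1} is derived without the last term. That term cannot be dropped for $\alpha\ne-1$, because (\ref{COMP}) reads $2\alpha(A_0+A_1)'=-(1+\alpha)g^2E$. Nor does another boundary condition on $A_0+A_1$ help. By (\ref{FADP}), a nonzero retarded solution with no flux down the throat must have $u_-\ne0$ in the exterior. It would then return more energy than the fermion brought in.

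In the Jackiw--Rajaraman family $w_\pm=\pm1$. The charged combination of $u_1$ and $u_-$ is totally reflected and the neutral one passes, so
\begin{equation}
T=\frac{q_-^2}{1+q_-^2}=\Big(\frac{a-2}{a}\Big)^2
\end{equation}
at all frequencies. At $a=2$, a value already known to be related to the vector Schwinger model \cite{CW}, the massless mode still runs down the throat. It is built from the gauge field alone, however, and carries nothing of the fermion. In fact the whole segment $(\lambda,\beta,\gamma)=(2-\gamma,1-\gamma,\gamma)$, $0<\gamma\le2$, has $D=w_+=1$. It contains both $a=2$ and $\alpha=-1$, and all along it (\ref{SCH}) is the Klein--Gordon equation with mass $2eg(x)$.

The Dirac fermion with an added term $\frac12\tilde ae^2A_\mu A^\mu$, also discussed in \cite{AR1}, is covered in the same way. It has $q=\frac12$ for both chiralities, $(\lambda,\beta,\gamma)=(\tilde a,0,\tilde a)$ and $q_\pm^2=\tilde a/4$. Hence $T=\tilde a/(1+\tilde a)$. This quantifies the loss noted there, and gives the total reflection of \cite{AS} as $\tilde a\to0$.

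One may ask for more in the chiral model, namely that no incident mode be lost, including that of the gauge field. The $1\times2$ matrix $r$ always has a kernel, in line with the channel counting behind the gravitational anomaly \cite{HOW}. The channel $u_-$ must therefore be both neutral and nondynamical, $q_-=w_-=0$. This selects the line $\lambda=0$, $\beta=-1$ on the surface (\ref{CRIT}), and Mitra's point lies on it.

To conclude, a Faddeevian anomaly is neither necessary nor sufficient for the return of the information carried by a chiral fermion. What decides the matter is whether the ingoing mode of the gauge field is neutral, that is, whether $D=1$. These statements concern a fixed dilaton background and the counterterms (\ref{LAG}) in the range (\ref{RANGE}). What gravitational back reaction does to the transmitted wave deep in the throat lies outside this model.

\end{document}
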